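\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Torus}{\mathbb{T}_2}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The sharp threshold for generalized point vortices]
{The sharp regularization threshold for point vortices of generalized Euler equations}
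\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive temperature Gibbs ensemble of $N$ point vortices of the generalized SQG equations on the torus. The Green function of $(-\Delta)^{m/2}$, $0<m<2$, is smoothed by the heat flow for a time $\epsilon(N)$. A law of large numbers and a central limit theorem were known when $\epsilon(N)$ vanishes logarithmically. For intensities of both signs we prove them down to $\epsilon(N)\sim c(N\log N)^{-2/(2-m)}$, with an explicit constant $c$ that cannot be lowered. For intensities of one sign no smoothing is needed. In part of this range the fluctuations must be centred at their mean, and we determine where.
\end{abstract}
\maketitle

\section{Introduction}

We consider the equilibrium statistics of point vortices for the equations
\begin{equation}\label{e:gsqg}
  \partial_t\theta+\nabla^\perp(-\Delta)^{-\frac m2}\theta\cdot\nabla\theta=0,
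  \qquad 0<m<2,
\end{equation}
on the two dimensional torus. The value $m=1$ gives the surface quasi-geostrophic (SQG) equation, and the endpoint $m=2$ gives the Euler equations. The Green function behaves like $|x|^{m-2}$, so two vortices of opposite signs have infinite Gibbs weight. Geldhauser and Romito \cite{GelRom} smooth it by running the heat flow for a time $\epsilon=\epsilon(N)$. They obtain propagation of chaos, a law of large numbers and a central limit theorem, at every inverse temperature $\beta>0$, provided that
\begin{equation}\label{e:log}
  \epsilon\geq C(\log N)^{-\frac2{2-m}}.
\end{equation}

We determine how fast $\epsilon$ may vanish. The answer depends on a single two-vortex integral $D_N$, essentially the second virial coefficient. If $D_N\to0$, all three limit theorems hold, with fluctuations centred at their mean. If the intensities have one sign, this is always the case, even for $\epsilon=0$. If their extreme values are $-a<0<b$, the transition occurs at
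\begin{equation}\label{e:crit}
  \epsilon_c(N)=\Bigl(\frac{(2-m)\,\Gamma(1-\frac m2)\,\beta ab}{4\pi m\,N\log N}\Bigr)^{\frac2{2-m}},
\end{equation}
where opposite vortices begin to bind into dipoles.

Conversely, $D_N\to0$ is necessary for the free energy to have its mean field limit. It is necessary for the law of large numbers too, unless the intensities take exactly two values, of opposite signs. For those two-valued laws we prove that it is necessary for the central limit theorem in a range of $\epsilon$ that extends below $\epsilon_c$ by a constant factor. So the constant in \eqref{e:crit} is optimal for every law of the intensities. We do not decide the limit theorems for two-valued laws below that range.

For the Euler equations, mean field limits go back to \cite{CLMP}, and Gaussian fluctuations are studied in \cite{BPP,BodGui,GroRom}. For $m<2$ and signed intensities we know of no improvement of \eqref{e:log}. Identical vortices form a Riesz gas at high temperature, for which the law of large numbers is known, see for instance \cite{Lam}. Uniform bounds on the partition function and Gaussian fluctuations for that gas were obtained recently by Delgadino, Gvalani and Rosenzweig \cite{DGR} and by Wang and Zhao \cite{WanZha}. These works allow any dimension and non-uniform backgrounds, but they need a square integrable kernel, which here means $m>1$. Beyond that range, Duerinckx and Jabin \cite{DueJab} bound the partition function for small $\beta$. Dipole formation for the logarithmic two-component plasma, in a different scaling, is analysed by Boursier and Serfaty \cite{BouSer}.

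We treat the short range part of the interaction by a Mayer expansion and the smooth part as a Gaussian weight. Such a splitting is classical in the theory of Debye screening \cite{BryFed}, and a heat kernel version appears in \cite{WanZha}. Our expansion is iterated in the sense of G\"opfert and Mack \cite{GopMac}, and is carried out in the canonical ensemble as in \cite{PulTsa}. The one-cycle estimate in Lemma~\ref{l:cluster} follows \cite{DueJab}. The constant in \eqref{e:crit} comes from a stability inequality, Lemma~\ref{l:stab}, which shows that no cluster binds before the dipole does; compare \cite{Jan} for the role of cluster ground states in such transitions. The converse to the law of large numbers comes from a convexity argument.

Section~\ref{s:model} describes the model and computes the size of $D_N$. The results are stated in Section~\ref{s:main} and proved in Section~\ref{s:proofs}.

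We use the following notation. The torus is $\Torus=\R^2/\mathbb Z^2$, $\ell$ is its Lebesgue measure, and $|x|$ is the distance from $x$ to $0$. The functions $e_1,e_2,\dots$ are the real trigonometric orthonormal eigenfunctions of $-\Delta$ with zero mean, with eigenvalues $\lambda_1\leq\lambda_2\leq\dots$. We write $\mu(f)=\int f\,d\mu$, and $\|\mu\|$ for the total variation norm. Throughout, $s=2-m$. Positive constants $c,C$ depend on $m$, $\beta$ and the law of the intensities, and any further dependence is shown by a subscript. All estimates are meant for $N$ large.

\section{The model}\label{s:model}

\subsection{The regularized system}

Point vortices for \eqref{e:gsqg} form a Hamiltonian system whose pair interaction is the Green function of $(-\Delta)^{m/2}$. As in \cite{GelRom}, we replace it by
\[
  G_\epsilon(x-y)=\sum_{k\geq1}\lambda_k^{-\frac m2}\e^{-\epsilon\lambda_k}e_k(x)e_k(y).
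\]
The intensities have a prior law $\nu\neq\delta_0$ with compact support $K_\nu\subset\R$. Let $[-a,b]$ be the smallest interval containing $K_\nu\cup\{0\}$, so that $ab>0$ exactly when both signs occur. We call $\nu$ \emph{binary} if $ab>0$ and $K_\nu=\{-a,b\}$. We always assume that $\epsilon=\epsilon(N)\to0$, and we allow $\epsilon=0$ when $ab=0$. Except in Proposition~\ref{p:negative}, $\beta>0$.

A vortex is a pair $z=(\gamma,x)\in K_\nu\times\Torus$. Set $\rho=\nu\otimes\ell$ and
\[
  u(z,z')=\frac\beta N\gamma\gamma'G_\epsilon(x-x'),\qquad
  U(I)=\sum_{i,j\in I,\ i<j}u(z_i,z_j).
\]
For $n\leq N$ define the probability measure
\[
  \mu_n=\frac1{Z_n}\e^{-U(\{1,\dots,n\})}\rho^{\otimes n}.
\]
The coupling is $\beta/N$ for every $n$. The ensemble of \cite{GelRom} is $\mu_N$. By translation invariance, the law of one vortex under $\mu_n$ has the form $\nu_n\otimes\ell$.

\subsection{The Green function}

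Let $p_t$ be the heat kernel of $\Torus$, and set
\[
  G^{[t',t'']}=\frac1{\Gamma(\frac m2)}\int_{t'}^{t''}t^{\frac m2-1}(p_{t+\epsilon}-1)\,dt.
\]
These kernels are positive definite with zero mean, and $G_\epsilon=G^{[0,\infty]}$. Uniformly in $x$,
\begin{equation}\label{e:heat}
  p_t(x)=\frac{\e^{-|x|^2/4t}}{4\pi t}+O(1)\quad(t\leq4),\qquad
  p_t(x)=1+O(\e^{-t})\quad(t\geq1).
\end{equation}
Therefore
\begin{equation}\label{e:green}
  G_\epsilon(x)=\frac1{4\pi\Gamma(\frac m2)}\int_0^\infty
  \frac{t^{\frac m2-1}}{t+\epsilon}\,\e^{-\frac{|x|^2}{4(t+\epsilon)}}\,dt+O(1).
\end{equation}
The main term is comparable to $(|x|^2+\epsilon)^{-s/2}$. For $\epsilon>0$ it lies between $c_m\epsilon^{-s/2}\e^{-|x|^2/4\epsilon}$ and $c_m\epsilon^{-s/2}$, where $c_m=\Gamma(1-\frac m2)/4\pi$.

\subsection{The second virial coefficient}

Let $\varphi(y)=\e^{-y}-1+y\geq0$, and define
\[
  d_N(\gamma,\gamma')=N\int\varphi\Bigl(\frac\beta N\gamma\gamma'G_\epsilon\Bigr)d\ell,
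  \qquad D_N=\iint d_N\,d\nu\,d\nu,\qquad D_N^*=\sup_{K_\nu^2}d_N.
\]
Since $G_\epsilon$ has zero mean, $D_N=N(Z_2-1)$. To estimate it, set
\[
  r=N^{-\frac1s},\qquad\bar\epsilon=\max(\epsilon,r^2),\qquad
  B=\frac{\beta c_m\epsilon^{-\frac s2}}N,
\]
with the convention that $B=0$ if $ab=0$. The length $r$ is the distance at which the unsmoothed pair energy is of order one, and $Nr^2=N^{-m/s}$. Set also
\[
  J_N=\frac1N\int(|x|^2+\bar\epsilon)^{-s}\,d\ell\asymp
  \begin{cases}
    N^{-1},&m>1,\\
    N^{-1}\log(1/\bar\epsilon),&m=1,\\
    N^{-1}\bar\epsilon^{\,m-1},&m<1.
  \end{cases}
\]
Then $J_N\to0$ and $J_N\geq c/N$. If $\epsilon<r^2$, then also $J_N\geq cN^{-m/s}$.

\begin{lemma}\label{l:virial}
We have $cJ_N\leq D_N\leq D_N^*$. If $\epsilon\geq r^2$, then $D_N^*\leq CJ_N$. If $\epsilon<r^2$, then for every $\kappa<1$,
\[
  c_\kappa N^{-\frac ms}\e^{\kappa abB}\leq D_N\leq D_N^*\leq CJ_N+CN^{-\frac ms}\e^{abB}.
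\]
\end{lemma}
\begin{proof}
At distances larger than $r$, and at all distances if $\epsilon\geq r^2$, we have $|u|\leq C$ and hence $\varphi(u)\asymp u^2$. With \eqref{e:green}, this gives the first two claims. At distances at most $r$ we use $\varphi(u)\leq\e^{-u}+|u|$, and get
\begin{equation}\label{e:core}
  d_N(\gamma,\gamma')\leq CJ_N+CN^{-\frac ms}
  +N\int_{|x|\leq r}\e^{-\frac\beta N\gamma\gamma'G_\epsilon}\,d\ell.
\end{equation}
The last upper bound follows, since $u\geq-abB-C$.

If $B\leq C_\kappa$, the last lower bound follows from $D_N\geq cJ_N$. Otherwise fix $\kappa'\in(\kappa,1)$. By \eqref{e:green}, $u\leq-\kappa'abB+C$ on a set of $\rho^{\otimes2}$-measure at least $c_{\kappa'}\epsilon$. Hence $D_N\geq c_{\kappa'}N\epsilon\,\e^{\kappa'abB}$, and $N\epsilon=cN^{-m/s}B^{-2/s}$.
\end{proof}

For $ab>0$, definition \eqref{e:crit} says that
\begin{equation}\label{e:B}
  abB=\frac ms\Bigl(\frac{\epsilon_c}\epsilon\Bigr)^{\frac s2}\log N.
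\end{equation}
The lemma therefore gives the following explicit conditions.

\begin{corollary}\label{c:range}\leavevmode
\begin{enumerate}
\item If $ab=0$, then $D_N\asymp D_N^*\asymp J_N\to0$.
\item Let $ab>0$. If $\liminf\epsilon/\epsilon_c>1$, then $D_N^*\to0$. If $\limsup\epsilon/\epsilon_c<1$, then $D_N\to\infty$.
\item Let $m\leq\frac23$. Each of the conditions $\sqrt ND_N\to0$ and $\sqrt ND_N^*\to0$ is equivalent to $N^{1/(2-2m)}\epsilon\to\infty$.
\item Let $m>\frac23$ and $\Lambda=(\frac{2m}{3m-2})^{2/s}$. If $ab=0$, or if $\liminf\epsilon/\epsilon_c>\Lambda$, then $\sqrt ND_N^*\to0$. If $ab>0$ and $\limsup\epsilon/\epsilon_c<\Lambda$, then $\sqrt ND_N\to\infty$.
\end{enumerate}
\end{corollary}

\section{Main results}\label{s:main}

Let $\eta_N=\frac1N\sum_{j=1}^N\delta_{z_j}$ be the empirical measure of intensities and positions under $\mu_N$.

\begin{theorem}[Propagation of chaos and law of large numbers]\label{t:lln}
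Assume $D_N\to0$. Then the $k$-vortex marginal of $\mu_N$ is within $Ck\sqrt{D_N}$ of $\rho^{\otimes k}$ in total variation, and $\eta_N\rightharpoonup\rho$ in probability.

Conversely, if $\nu$ is not binary and $\eta_N\rightharpoonup\rho$ in probability, then $D_N\to0$.
\end{theorem}

The minimum of the mean field free energy is zero. The next result says when the vortex system attains it, with no exception for binary priors.

\begin{theorem}[Free energy]\label{t:free}
We have $\frac1N\log Z_N\to0$ if and only if $D_N\to0$. In that case $0\leq\log Z_N\leq CND_N$. If moreover $ND_N\to\infty$, then $\log Z_N\sim\frac12ND_N$.
\end{theorem}

\begin{remark}
For $\nu=\delta_1$ and $\epsilon=0$, the order of $\log Z_N$ is thus $\log N$ if $m=1$, and $N^{2-2/s}$ if $m<1$, for every $\beta>0$. These are the orders of the small-$\beta$ upper bounds in \cite[Theorem 2.1]{DueJab}, which are expected there to be sharp. The lower bounds in \cite{DGR} are $c\log\log N$ and $c(\log N)^{2-2/s}$.
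\end{remark}

For the fluctuations we consider two centrings,
\[
  \zeta_N=\sqrt N(\eta_N-\rho),\qquad
  \tilde\zeta_N=\sqrt N(\eta_N-\E\eta_N)=\sqrt N(\eta_N-\nu_N\otimes\ell).
\]
With $\Gamma_\infty=\nu(\gamma^2)$, the limit variance is that of \cite{GelRom}:
\[
  \sigma_\infty(\psi)^2=\Var_\rho(\psi)
  -\sum_{k\geq1}\frac{\beta\,\rho(\gamma e_k\psi)^2}{\lambda_k^{m/2}+\beta\Gamma_\infty}.
\]
We also set
\[
  \kappa_0=1-\frac{\min(a,b)}{4\max(a,b)},
\]
which is less than $1$ when $ab>0$.

\begin{theorem}[Central limit theorem]\label{t:clt}
Assume $D_N\to0$. Then for every bounded measurable $\psi$, $\tilde\zeta_N(\psi)$ converges in law to a centred Gaussian variable with variance $\sigma_\infty(\psi)^2$. If $D_N^*\to0$, this holds for every $\psi\in L^2(\rho)$.

Conversely, let $ab>0$ and $\liminf\epsilon/\epsilon_c>\kappa_0^{2/s}$. If $D_N\not\to0$, then the convergence fails for $\psi=e_j$, for some $j$.
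\end{theorem}

\begin{theorem}[Centring]\label{t:centre}
If $\sqrt ND_N\to0$, then $\zeta_N(\psi)$ has the same Gaussian limit for every bounded measurable $\psi$. If $\sqrt ND_N^*\to0$, this holds for every $\psi\in L^2(\rho)$.

Conversely, suppose that $\nu$ is neither binary nor a Dirac mass. If $\zeta_N(\psi)$ has this limit for every continuous $\psi$, then $\sqrt ND_N\to0$.
\end{theorem}

Condition \eqref{e:log} implies $\sqrt ND_N^*\to0$, so these statements contain the three theorems of \cite{GelRom} for $0<m<2$.

\begin{remark}\label{r:vorticity}
The two centrings agree if $\nu$ is a Dirac mass, or if $\nu=\frac12(\delta_{-b}+\delta_b)$. They also agree on test functions with zero spatial mean. In particular, let $\theta_N=\frac1N\sum_j\gamma_j\delta_{x_j}$, and let $f$ be bounded with $\ell(f)=0$. Whenever $D_N\to0$, $\sqrt N\theta_N(f)$ is asymptotically Gaussian with variance
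\[
  \Gamma_\infty\int f\,\bigl(I+\beta\Gamma_\infty(-\Delta)^{-\frac m2}\bigr)^{-1}f\,d\ell.
\]
This is the covariance of the Gaussian energy--enstrophy measure of \eqref{e:gsqg}.
\end{remark}

\begin{remark}[SQG]
For $m=1$ and $ab>0$,
\[
  \epsilon_c=\frac{(\beta ab)^2}{16\pi(N\log N)^2}.
\]
The limit theorems hold above $\epsilon_c$, and the centring at $\rho$ is correct above $4\epsilon_c$. For comparison, \eqref{e:log} requires $\epsilon\geq C(\log N)^{-2}$.
\end{remark}

The question of small negative $\beta$ is raised in \cite{GelRom}. An elementary argument shows that positive temperature is necessary, however slowly $\epsilon$ vanishes.

\begin{proposition}[Negative temperature]\label{p:negative}
Let $\beta<0$ and $0<\epsilon\to0$. Then $|x_1-x_2|\to0$ in probability under $\mu_N$. In particular, the law of large numbers fails.
\end{proposition}

\section{Proofs of the main results}\label{s:proofs}

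We begin with three lemmas. A superscript $F$, as in $u^F$, $U^F$ or $Z_n^F$, means that $G_\epsilon$ is replaced by the kernel $F$. Set
\[
  E_k=(k-1)ab-\frac{k-2}2\min(a,b)^2,
\]
so that $E_2=ab$, and $0\leq E_k\leq\kappa_0ab(k-1)$ for $k\geq3$.

\begin{lemma}\label{l:stab}
Let $(h_{ij})$ be a real positive semidefinite $k\times k$ matrix with unit diagonal, $k\geq2$, and let $\gamma_1,\dots,\gamma_k\in[-a,b]$. Then
\[
  -\sum_{i<j}\gamma_i\gamma_jh_{ij}^2\leq E_k.
\]
\end{lemma}
\begin{proof}
By symmetry assume $a\leq b$. The left-hand side is affine in each $\gamma_i$, so we may assume that $p$ of the intensities equal $b$ and the other $q=k-p$ equal $-a$. The case $p=0$ is trivial, so let $p\geq1$.

Write $h_{ij}=\xi_i\cdot\xi_j$ with unit vectors $\xi_i$, and let $A=\sum_i\gamma_i\xi_i\xi_i^T$. Then
\[
  \tr A^2=pb^2+qa^2+2\sum_{i<j}\gamma_i\gamma_jh_{ij}^2.
\]
Let $\Pi$ be the orthogonal projection onto the span of the $\xi_i$ with $\gamma_i=b$. Then $\tr\Pi\leq p$ and $\tr(A\Pi)\geq pb-qa$. Thus
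\[
  0\leq\tr\bigl(A-(b-a)\Pi\bigr)^2\leq\tr A^2-2(b-a)(pb-qa)+(b-a)^2p.
\]
Rearranging, and using $p\geq1$ and $a\leq2b-a$,
\[
  -2\sum_{i<j}\gamma_i\gamma_jh_{ij}^2\leq pa^2+qa(2b-a)\leq a^2+(k-1)a(2b-a)=2E_k.\qedhere
\]
\end{proof}

The second lemma describes the insertion of one vortex. Let
\[
  \Phi_n(x)=\frac\beta N\sum_{j\leq n}\gamma_jG_\epsilon(x-x_j),\qquad
  f_n(\gamma)=\E_{\mu_{n-1}}\int\varphi(\gamma\Phi_{n-1})\,d\ell.
\]
Since $\Phi_{n-1}$ has zero mean,
\begin{equation}\label{e:cavity}
  q_n\coloneqq\frac{Z_n}{Z_{n-1}}-1=\nu(f_n)\geq0,\qquad
  \nu_n=\frac{1+f_n}{1+q_n}\,\nu.
\end{equation}

\begin{lemma}\label{l:cavity}\leavevmode
\begin{enumerate}
\item $\|\nu_n-\nu\|\leq2q_n$ and $\|\mu_n-\mu_{n-1}\otimes\rho\|\leq C(q_n+\sqrt{q_n})$.
\item If $\nu$ is neither binary nor a Dirac mass, there is $\chi\in C(K_\nu)$, depending only on $\nu$, such that
\[
  \nu_n(\chi)-\nu(\chi)\geq\frac{c\,q_n}{1+q_n}.
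\]
\item If $q_n+q_{n-1}\to0$ for some $n=n(N)\in[N/2,N]$, then $D_N\to0$.
\end{enumerate}
Formula \eqref{e:cavity} and the first two statements hold for any kernel $G^{[t',t'']}$ in place of $G_\epsilon$.
\end{lemma}
\begin{proof}
(1) The first bound follows from \eqref{e:cavity}. For the second, $\mu_n$ has density $\e^{-\gamma_n\Phi_{n-1}(x_n)}/(1+q_n)$ with respect to $\mu_{n-1}\otimes\rho$, and $|\e^{-y}-1|\leq C(\varphi(y)+\varphi(y)^{1/2})$.

(2) There are continuous probability densities $\chi',\chi''$ with respect to $\nu$, and a number $\vartheta<1$, such that $0\leq\gamma'/\gamma''\leq\vartheta$ whenever $\gamma'$ is in the support of $\chi'$ and $\gamma''$ is in that of $\chi''$. Indeed, either $K_\nu$ contains two distinct nonzero points of the same sign, or it is finite and contains $0$ and another point. The function $f_n$ is convex and nonnegative, with $f_n(0)=0$. Hence $f_n(\gamma')\leq\vartheta f_n(\gamma'')$ for such pairs. So $\chi=\vartheta\chi''-\chi'$ satisfies $\nu(\chi f_n)\geq0$ and $\nu(\chi)=\vartheta-1$. By \eqref{e:cavity},
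\[
  \nu_n(\chi)-\nu(\chi)=\frac{\nu(\chi f_n)-\nu(\chi)q_n}{1+q_n}\geq\frac{(1-\vartheta)q_n}{1+q_n}.
\]

(3) For $j<n$, let $\Omega_j$ be the event that vortex $j$ is the only other vortex within distance $r$ of vortex $n$. These events are disjoint. Their union has probability at most $\pi Nr^2$ under $\mu_{n-1}\otimes\rho$. By (1) and exchangeability, $N\mu_n(\Omega_{n-1})\to0$.

Let $A$ be the set of points at distance greater than $r$ from $x_1,\dots,x_{n-2}$. Then $\ell(A)\geq\frac12$. Since $\|\Phi_{n-2}\|_{L^1}\leq C$ for every configuration, Jensen's inequality gives
\[
  \int_A\e^{-\gamma\Phi_{n-2}(x)-\gamma'\Phi_{n-2}(x+y)}\,\ell(dx)\geq c
\]
for all $y$, $\gamma$, $\gamma'$. Integrating over the last two vortices first, we obtain
\[
  \mu_n(\Omega_{n-1})\geq c\,\frac{Z_{n-2}}{Z_n}\iint_{|x-x'|\leq r}\e^{-u}\,d\rho\,d\rho.
\]
As $Z_{n-2}/Z_n\to1$, the claim follows from \eqref{e:core}.
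\end{proof}

The third lemma is a standard form of the convergence criterion for polymer models.

\begin{lemma}\label{l:polymer}
Let $O$ be a set with at most $N$ elements, and let $0<\tau\leq\frac18$. Let $w$ be a complex function on its nonempty subsets, equal to $1$ on singletons, with
\[
  |w(I)|\leq(k-1)!\,(\tau/N)^{k-1}\qquad\text{if }|I|=k.
\]
For $S\subset O$, let $\Xi(S)$ be the sum of $\prod_lw(I_l)$ over all partitions $\{I_l\}$ of $S$, with $\Xi(\emptyset)=1$. Then $\Xi$ does not vanish, and
\[
  |\Xi(S)/\Xi(S\setminus\{o\})-1|\leq4\tau\qquad\text{for }o\in S.
\]
\end{lemma}
\begin{proof}
Sorting the partitions by the block that contains $o$,
\begin{equation}\label{e:recursion}
  \frac{\Xi(S)}{\Xi(S\setminus\{o\})}=1+\sum_{o\in I\subset S,\ |I|\geq2}
  w(I)\,\frac{\Xi(S\setminus I)}{\Xi(S\setminus\{o\})}.
\end{equation}
By induction on $|S|$, the last ratio has modulus at most $2^{|I|-1}$. So the sum is bounded by $\sum_{k\geq2}(2\tau)^{k-1}\leq4\tau\leq\frac12$.
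\end{proof}

Adding the principal logarithms of these ratios defines $\log\Xi(O)$, with modulus at most $8\tau N$. It is real if $w$ is real, and analytic in any parameter in which $w$ is analytic.

\subsection{The cluster expansion}

Fix $T\in(0,1]$ and set $\omega=T^{m/2}$. Let $t_1=r^2$ if $\epsilon<r^2$, and $t_1=0$ otherwise. We split $G_\epsilon=W+V$, where
\[
  W=W_1+W_2,\qquad W_1=G^{[0,t_1]},\qquad W_2=G^{[t_1,T]},\qquad V=G^{[T,\infty]}.
\]
We abbreviate the superscripts $W_1$, $W_2$ to $(1)$, $(2)$. From now on $N$ is large depending on $T$, while constants without the subscript $T$ do not depend on it. By \eqref{e:heat},
\begin{equation}\label{e:norms}
  \begin{gathered}
  \|W_1\|_{L^1}\leq CN^{-\frac ms},\qquad\|W_2\|_{L^1}\leq C\omega,\\
  |W_2|+|W_2+V|\leq C(|x|^2+\bar\epsilon)^{-\frac s2}\leq CN.
  \end{gathered}
\end{equation}
In particular, $\|W_2\|_{L^2}^2\leq CNJ_N\leq CND_N$.

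For any partition $\{I_l\}$ of a set of $k$ vortices, $2\leq k\leq N$, we have
\begin{equation}\label{e:stab}
  \sum_lU^{(1)}(I_l)\geq-BE_k-Ck,\qquad\sum_lU^{(2)}(I_l)\geq-Ck.
\end{equation}
The second bound holds because $W_2$ is positive definite and $W_2(0)\leq CN$. If $ab=0$, the first holds because $W_1\geq-C$. If $ab>0$, let $h_t=p_{2t}/p_{2t}(0)$. By \eqref{e:heat}, $p_t=h_t^2/(4\pi t)+O(1)$ for $t\leq2$. So, up to a bounded error, $W_1$ is a positive mixture of the functions $h_t^2$, with total mass at most $c_m\epsilon^{-s/2}$. The error contributes $O(k^2/N)=O(k)$. For the mixture, apply Lemma~\ref{l:stab} to the block diagonal matrix with entries $h_t(x_i-x_j)$ when $i$ and $j$ are in the same block.

Given real pair energies $u_{ij}$, the Ursell function $\phi(I)$ is the sum of $\prod_{ij\in g}(\e^{-u_{ij}}-1)$ over the connected graphs $g$ on $I$. It equals $1$ on singletons, and it is characterized by
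\begin{equation}\label{e:ursell}
  \e^{-U(I)}=\sum_{\{I_l\}\text{ partition of }I}\ \prod_l\phi(I_l).
\end{equation}
We use the tree formula of \cite{BryKen,AbdRiv}:
\begin{equation}\label{e:tree}
  \phi(I)=\sum_{\Tc}\ \prod_{ij\in\Tc}(-u_{ij})\int_{[0,1]^{\Tc}}
  \e^{-\sum_{i<j}y_{ij}u_{ij}}\,dy.
\end{equation}
Here $\Tc$ runs over the trees on $I$, and $y_{ij}$ is the minimum of the variables $y_e$ along the path from $i$ to $j$ in $\Tc$. The sum $\sum y_{ij}u_{ij}$ is the average over $t\in[0,1]$ of $\sum_lU(I_l)$, where the $I_l$ are the components of the forest $\{e:y_e>t\}$. Thus \eqref{e:stab} gives lower bounds for it.

Write $\phi_k=\phi(\{1,\dots,k\})$, and let $\av{\cdot}$ denote integration over all positions. The resulting functions of the intensities are measured either in $L^1(\nu^{\otimes k})$, in which case we set $\Ds=D_N$, or in the supremum norm, in which case we set $\Ds=D_N^*$.

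\begin{lemma}\label{l:cluster}
For $2\leq k\leq N$, in either norm,
\begin{align}
  \|\av{|\phi_k^W|}\|&\leq\frac{(k-1)!}{N^{k-1}}\bigl(C(\omega+\Ds)\bigr)^{k-1},\label{e:abs}\\
  \|\av{\phi_k^W}\|&\leq\frac{(k-1)!}{N^{k-1}}\,C\Ds\bigl(C(\omega+\Ds)\bigr)^{k-2}.\label{e:signed}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: the kernel $W_1$.} Let
\[
  \alpha_k=\frac{N^{k-1}}{(k-1)!}\|\av{|\phi_k^{(1)}|}\|,
\]
so that $\alpha_1=1$. We claim that $\alpha_k\leq(C\Ds)^{k-1}$. This is trivial if $t_1=0$, so let $\epsilon<r^2$. For $k\geq3$, \eqref{e:tree}, \eqref{e:stab}, \eqref{e:norms} and Cayley's formula give
\begin{equation}\label{e:alpha}
  \alpha_k\leq\e^{BE_k}(CN^{-\frac ms})^{k-1}\leq(C\Delta_N)^{k-1},
  \qquad\Delta_N\coloneqq N^{-\frac ms}\e^{\kappa_0abB}.
\end{equation}
By Lemma~\ref{l:virial}, $\Delta_N\leq CD_N$. For $k=2$, note that $|u-u^{(1)}|\leq C$ by \eqref{e:norms}. Distinguishing $u\leq-1$ from $u>-1$, we get
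\[
  |\e^{-u^{(1)}}-1|\leq C\bigl(\varphi(u)+|u^{(1)}|\bigr).
\]
Hence $\alpha_2\leq C(\Ds+N^{-m/s})\leq C\Ds$.

\emph{Step 2: iteration.} Expand $\e^{-U^{(1)}}$ by \eqref{e:ursell}. Then expand the $W_2$-interaction between the resulting blocks in the same way. This gives
\begin{equation}\label{e:twolevel}
  \phi^W(I)=\sum_{\{I_1,\dots,I_n\}}\phi'(I_1,\dots,I_n)
  \prod_{l=1}^n\phi^{(1)}(I_l)\,\e^{-U^{(2)}(I_l)},
\end{equation}
where the sum is over the partitions of $I$, and $\phi'$ is the Ursell function of the $n$ blocks with pair energies $\sum_{i\in I_l,\,j\in I_{l'}}u^{(2)}(z_i,z_j)$.

Apply \eqref{e:tree} to $\phi'$. By \eqref{e:stab}, the exponential in that formula, multiplied by $\prod_l\e^{-U^{(2)}(I_l)}$, is at most $\e^{Ck}$. Let $k_l=|I_l|$. Each $\phi^{(1)}(I_l)$ is translation invariant, so we can integrate over the translations of the blocks, starting from the leaves of the tree. An edge $ll'$ then contributes at most $C\omega k_lk_{l'}/N$. The weighted Cayley formula reads
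\[
  \sum_\Tc\prod_{ll'\in\Tc}k_lk_{l'}=k^{n-2}\prod_lk_l.
\]
Consequently the partitions with $n$ blocks contribute to $\frac{N^{k-1}}{(k-1)!}\|\av{|\phi_k^W|}\|$ at most
\begin{equation}\label{e:nblocks}
  \e^{Ck}\,\frac{k^{n-1}}{n!}\,(C\omega)^{n-1}\sum_{k_1+\dots+k_n=k}\ \prod_l\alpha_{k_l}
  \leq C^k\binom{k-1}{n-1}\omega^{n-1}\Ds^{k-n}.
\end{equation}
Summing over $n$ proves \eqref{e:abs}.

\emph{Step 3: cancellation.} The terms with $n<k$ in \eqref{e:nblocks} contain a factor $\Ds$, so they satisfy \eqref{e:signed}. The term with $n=k$ in \eqref{e:twolevel} is $\phi_k^{(2)}$. Since $W_2$ has zero mean, $\av{\prod_{ij\in\Tc}u_{ij}^{(2)}}=0$ for every tree. We may therefore subtract $1$ from the exponential in \eqref{e:tree}. By \eqref{e:stab}, the difference is at most $\e^{Ck}\sum_{i<j}|u^{(2)}_{ij}|$ in modulus.

This leaves at most $k^k$ connected graphs, each with $k$ edges and one cycle, which may be a double edge. By Young's inequality, the integral of the product of $|W_2|$ over the edges of such a graph is at most $\|W_2\|_{L^2}^2\|W_2\|_{L^1}^{k-2}$. Hence
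\[
  \frac{N^{k-1}}{(k-1)!}|\av{\phi_k^{(2)}}|\leq C^k\omega^{k-2}\frac{\|W_2\|_{L^2}^2}N
  \leq C^k\omega^{k-2}D_N.\qedhere
\]
\end{proof}

\subsection{The short range system}

Let $P_n=\mu_n^W$. Write $V(x-y)=\sum_kv_ke_k(x)e_k(y)$, where
\[
  0\leq v_k\leq\lambda_k^{-\frac m2},\qquad v_k\leq C\e^{-T\lambda_k/2}.
\]
With $Y_k=N^{-1/2}\sum_{i\leq n}\gamma_ie_k(x_i)$, we have
\begin{equation}\label{e:long}
  U^V(\{1,\dots,n\})=Q-\frac{\beta V(0)}{2N}\sum_{i\leq n}\gamma_i^2,\qquad
  Q=\frac\beta2\sum_kv_kY_k^2.
\end{equation}

\begin{proposition}\label{p:short}
There is $\tau_0>0$ such that the following hold for $1\leq n\leq N$ whenever $\tau\coloneqq\omega+D_N\leq\tau_0$.
\begin{enumerate}
\item If $\psi$ is real and $|\psi|\leq1$, the $j$-th cumulants of $\sum_{i\leq n}\psi(z_i)$ under $P_n$ and under $\rho^{\otimes n}$ differ by at most $C_j\tau N$.
\item $\mu_n\leq C_TP_n$ and $|\log Z_n-\log Z_n^W|\leq C_T$.
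\item $q_n^W\leq CD_N$ and $q_n^W=\frac{n-1}ND_N+O(\tau D_N)+O_T(N^{-1})$.
\item If $\omega+D_N^*\leq\tau_0$, then $f_N^W\leq CD_N^*$ on $K_\nu$, and for $\psi\in L^2(\rho)$,
\[
  \Var_{P_N}\Bigl(\sum_i\psi(z_i)\Bigr)\leq CN\|\psi\|_{L^2(\rho)}^2.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For complex $|\lambda|\leq\frac14$, let $\rho_\lambda=\e^{\lambda\psi}\rho/\rho(\e^{\lambda\psi})$, so that $|\rho_\lambda|\leq2\rho$. By \eqref{e:ursell},
\[
  \Xi_n(\lambda)=\int\e^{-U^W}d\rho_\lambda^{\otimes n}
\]
has the form in Lemma~\ref{l:polymer}, with weight $w_k=\int\phi_k^W\,d\rho_\lambda^{\otimes k}$ for sets of size $k$. By \eqref{e:abs}, that lemma applies with parameter $C\tau$. Thus
\[
  \log\E_{P_n}\e^{\lambda\sum\psi(z_i)}-n\log\rho(\e^{\lambda\psi})=\log\Xi_n(\lambda)-\log\Xi_n(0)
\]
is analytic and bounded by $C\tau N$. Cauchy's estimates give the claim.

(2) By translation invariance $\E_{P_n}Y_k=0$, so $\E_{P_n}Y_k^2\leq C$ by (1). From \eqref{e:long} and Jensen's inequality, $\e^{-U^V}\leq C_T$ and $\E_{P_n}\e^{-U^V}\geq c_T$.

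(3) Use \eqref{e:recursion} at $\lambda=0$, with the bound \eqref{e:signed}. We get $|Nw_2|\leq CD_N$ and $q_n^W=(n-1)w_2+O(\tau D_N)$. Moreover,
\[
  Nw_2-D_N=N\iint(\e^{-u}-1)(\e^{u^V}-1)\,d\rho\,d\rho+N\iint\varphi(-u^V)\,d\rho\,d\rho.
\]
This is $O_T(N^{-1})$, because $|u^V|\leq C_T/N$ and $N\iint|\e^{-u}-1|\leq D_N+C$.

(4) Take $|\psi|\leq1$ first, and define
\[
  g_\lambda(z_1)=\frac1{\Xi_{N-1}(\lambda)}\int\e^{-U^W}\rho_\lambda(dz_2)\cdots\rho_\lambda(dz_N).
\]
The expansion \eqref{e:recursion} holds for $g_\lambda$, with vortex $1$ held fixed. By translation invariance, the supremum norm bounds of Lemma~\ref{l:cluster} control its terms. From \eqref{e:signed} we get $f_N^W=g_0-1\leq CD_N^*$. From \eqref{e:abs} we get $|g_\lambda-1|\leq\frac12$, if $\tau_0$ is small. By Cauchy's estimate,
\[
  (N-1)\bigl(\E_{P_N}[\psi(z_2)\mid z_1]-\E_{P_N}\psi(z_2)\bigr)
  =\frac d{d\lambda}\Big|_{\lambda=0}\log\frac{g_\lambda(z_1)}{\rho(g_\lambda)}
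\]
is bounded by $C$, uniformly in $z_1$ and $\psi$.

Let $H(z,z')$ be the two-vortex density of $P_N$ with respect to $\rho^{\otimes2}$, minus the product of the one-vortex densities. We have shown that $\int|H(z,z')|\,\rho(dz')\leq C/N$ for every $z$. As $H$ is symmetric,
\[
  \Bigl|\iint H(z,z')\psi(z)\psi(z')\,d\rho\,d\rho\Bigr|\leq\frac CN\|\psi\|_{L^2(\rho)}^2
\]
for every $\psi\in L^2(\rho)$. The variance bound follows.
\end{proof}

\subsection{Proof of Theorems~\ref{t:lln} and~\ref{t:free}}

Assume $D_N\to0$, and fix $T$ with $\omega\leq\tau_0/2$. Split $\Phi_{n-1}=\Phi_{n-1}^W+\Phi_{n-1}^V$. The second term equals $\beta N^{-1/2}\sum_kv_kY_ke_k$. It is bounded by $C_T$, and
\[
  \E_{P_{n-1}}\|\Phi_{n-1}^V\|_{L^2}^2\leq C_T/N.
\]
For $|y'|\leq C_T$ we have
\[
  \varphi(y+y')=\e^{-y'}\varphi(y)+\varphi(y')+y(1-\e^{-y'})\leq C_T\bigl(\varphi(y)+y'^2\bigr).
\]
Since $\varphi\geq0$, parts (2) and (3) of Proposition~\ref{p:short} and the bound $D_N\geq c/N$ yield
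\begin{equation}\label{e:q}
  q_n\leq C_T\bigl(q_n^W+N^{-1}\bigr)\leq C_TD_N,\qquad n\leq N.
\end{equation}
Applying Lemma~\ref{l:cavity}(1) $k$ times gives $\|\mu_N-\mu_{N-k}\otimes\rho^{\otimes k}\|\leq Ck\sqrt{D_N}$. This proves the bound on the marginals. The case $k=2$ implies $\E|\eta_N(\psi)-\rho(\psi)|^2\to0$ for bounded $\psi$, which is the law of large numbers.

Since $\log Z_N=\sum_n\log(1+q_n)$, \eqref{e:q} also gives $0\leq\log Z_N\leq CND_N$. Summing Proposition~\ref{p:short}(3) over $n$, and using part (2),
\[
  \log Z_N=\tfrac12ND_N\bigl(1+O(\omega+D_N)\bigr)+O_T(1).
\]
If $ND_N\to\infty$, let $N\to\infty$ and then $T\to0$ to get $\log Z_N\sim\frac12ND_N$.

We now prove the converse statements. If $\log Z_N=o(N)$, then, as all $q_n$ are nonnegative, we can choose $n\in[N/2,N]$ with $q_n+q_{n-1}\to0$. By Lemma~\ref{l:cavity}(3), $D_N\to0$.

Finally, let $\nu$ be non-binary and assume the law of large numbers. If $\nu$ is a Dirac mass, then $D_N\to0$ by Corollary~\ref{c:range}. Otherwise take $\chi$ from Lemma~\ref{l:cavity}(2). We have $\nu_N(\chi)=\E\eta_N(\chi)\to\nu(\chi)$, hence $q_N\to0$. By Lemma~\ref{l:cavity}(1), $\|\nu_N-\nu_{N-1}\|\to0$. Thus $\nu_{N-1}(\chi)\to\nu(\chi)$, and $q_{N-1}\to0$ as well. Lemma~\ref{l:cavity}(3) gives $D_N\to0$.\qed

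\subsection{Central limit theorem}\label{s:clt}

We prove the first part of Theorem~\ref{t:clt}. Assume $D_N\to0$, and let $|\psi|\leq1$. For $T$ with $\omega\leq\tau_0/2$, set
\[
  X=\sqrt N\bigl(\eta_N(\psi)-\E_{P_N}\eta_N(\psi)\bigr).
\]
From any subsequence we can extract another along which all covariances of $X,Y_1,Y_2,\dots$ under $P_N$ converge, for every $T$ in a fixed sequence tending to $0$. It suffices to identify the limit law along such a subsequence.

Fix one of these values of $T$. Denote by $\Sigma$, $\sigma_k$, $c_k$ the limits of $\E_{P_N}X^2$, $\E_{P_N}Y_k^2$, $\E_{P_N}XY_k$. By Proposition~\ref{p:short}(1) and polarization, uniformly in $k$,
\begin{equation}\label{e:cov}
  \Sigma=\Var_\rho(\psi)+O(\omega),\qquad\sigma_k=\Gamma_\infty+O(\omega),\qquad
  c_k=\rho(\gamma e_k\psi)+O(\omega).
\end{equation}
By the same proposition, the cumulants of order at least three of any finite linear combination of $X,Y_1,Y_2,\dots$ tend to $0$. So under $P_N$ this family converges in finite dimensional distributions to a centred Gaussian family. The $Y_k$ are uncorrelated by translation invariance, so their limits are independent. By Bessel's inequality, $\sum_kc_k^2\leq C$.

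The measure $\mu_N$ is obtained from $P_N$ by the bounded weight $\e^{-U^V}$, whose mean is at least $c_T$. In \eqref{e:long}, the last term is bounded and its variance tends to $0$, so it drops out after normalization. The tail of the series $Q$ is uniformly small in $L^1(P_N)$, and $v_k$ converges to some $v_k^T$ as $N\to\infty$. Hence the law of $X$ under $\mu_N$ converges to the law of its Gaussian limit under the weight $\exp(-\frac\beta2\sum_kv_k^TY_k^2)$. That law is centred Gaussian, with variance
\begin{equation}\label{e:tilted}
  \Sigma-\sum_k\frac{\beta v_k^Tc_k^2}{1+\beta v_k^T\sigma_k}.
\end{equation}
Since $\E_{\mu_N}X^2\leq C_T$, it also follows that
\begin{equation}\label{e:means}
  \E_{\mu_N}X=\sqrt N\bigl((\nu_N-\nu_N^W)\otimes\ell\bigr)(\psi)\longrightarrow0.
\end{equation}
So $\tilde\zeta_N(\psi)=X-\E_{\mu_N}X$ has the same Gaussian limit as $X$.

But $\tilde\zeta_N(\psi)$ does not depend on $T$, so neither does \eqref{e:tilted}. Let $T\to0$. Then $v_k^T\to\lambda_k^{-m/2}$, and the terms with $k>L$ in \eqref{e:tilted} add up to at most $C\lambda_L^{-m/2}$. By \eqref{e:cov}, the variance equals $\sigma_\infty(\psi)^2$.

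If $D_N^*\to0$, parts (2) and (4) of Proposition~\ref{p:short} give
\[
  \E_{\mu_N}\tilde\zeta_N(\psi)^2\leq C\|\psi\|_{L^2(\rho)}^2.
\]
The quadratic form $\sigma_\infty^2$ is continuous on $L^2(\rho)$, so the convergence extends to that space by density.\qed

\subsection{Proof of Theorem~\ref{t:centre}}

By Lemma~\ref{l:cavity}(1) and \eqref{e:q},
\[
  |\zeta_N(\psi)-\tilde\zeta_N(\psi)|\leq C\sqrt ND_N\sup|\psi|.
\]
This proves the first claim. If $\sqrt ND_N^*\to0$, then \eqref{e:cavity} and Proposition~\ref{p:short}(4) give
\[
  \E_{\mu_N}\zeta_N(\psi)^2\leq C_T\E_{P_N}\zeta_N(\psi)^2
  \leq C_T\bigl(1+N(D_N^*)^2\bigr)\|\psi\|_{L^2(\rho)}^2,
\]
and we conclude by density.

For the converse, the hypothesis implies the law of large numbers, so $D_N\to0$ by Theorem~\ref{t:lln}. Take $\chi$ from Lemma~\ref{l:cavity}(2). The variables $\zeta_N(\chi)$ and $\tilde\zeta_N(\chi)$ have the same limit law, so their deterministic difference $\sqrt N(\nu_N-\nu)(\chi)$ tends to $0$. By \eqref{e:means}, so does $\sqrt N(\nu_N^W-\nu)(\chi)$. Lemma~\ref{l:cavity}(2) for the kernel $W$ gives $\sqrt Nq_N^W\to0$. For $T$ small, Proposition~\ref{p:short}(3) gives $q_N^W\geq\frac12D_N-C_T/N$. Hence $\sqrt ND_N\to0$.\qed

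\subsection{Dipoles}

We prove the converse in Theorem~\ref{t:clt}. The idea is that a dipole contributes twice as much as two free vortices to the variance of the density.

Pass to a subsequence along which $D_N\geq D>0$. By Lemma~\ref{l:virial}, $\epsilon<r^2$. By \eqref{e:B} and the assumption on $\epsilon$, the quantity $\Delta_N$ in \eqref{e:alpha} tends to $0$. Set $\tau=\omega+\Delta_N$, where $T$ will be chosen small depending on $D$.

We absorb the last term of \eqref{e:long} into the prior. That is, we replace $\nu$ by the probability measure proportional to $\e^{\beta V(0)\gamma^2/2N}\nu$, and keep the notation $\rho$, $P_N$. For large $N$ this changes $\nu$ by a factor between $\frac12$ and $2$, so \eqref{e:alpha} remains valid. Now $\mu_N$ is proportional to $\e^{-Q}P_N$.

\emph{Step 1: the law of a dipole.} Write
\[
  (\e^{-u^{(1)}}-1)\,\e^{-u^{(2)}}\rho\otimes\rho=\varpi\varrho,
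\]
where $\varpi$ is the total mass and $\varrho$ is a signed measure of mass one. The negative part of the left-hand side, and its restriction to $|x-x'|>r$, have total variation at most $C\iint|u^{(1)}|=o(1/N)$. On the other hand, \eqref{e:core} and $|u-u^{(1)}|\leq C$ give
\[
  N\iint|\e^{-u^{(1)}}-1|\,d\rho\,d\rho\geq cD_N-o(1).
\]
Since $|u^{(2)}|\leq C$, it follows that $N\varpi\geq cD$ and $\|\varrho\|=1+o(1)$. Moreover $\varrho$ is translation invariant and, up to $o(1)$ in total variation, is carried by $|x-x'|\leq r$.

\emph{Step 2: fixing the number of dipoles.} Expand $\e^{-U^{(1)}}$ by \eqref{e:ursell}, and sort the partitions by their number $d$ of two-element blocks. This writes $\e^{-U^W}\rho^{\otimes N}$ as a sum of translation invariant signed measures $M_d$. For $|\psi|\leq1$ and $|\lambda|\leq\frac1{10}$,
\begin{equation}\label{e:mixture}
  M_d\bigl(\e^{\lambda\sum\psi(z_i)}\bigr)=A_d\,
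  \varrho\bigl(\e^{\lambda(\psi(z)+\psi(z'))}\bigr)^d\,
  \rho(\e^{\lambda\psi})^{N-2d}\,\Xi^d(\lambda),
\end{equation}
where
\[
  A_d=\frac{N!\,\varpi^d}{(N-2d)!\,d!\,2^d}.
\]
Here $\Xi^d$ has the form in Lemma~\ref{l:polymer}, on a set of $N-d$ objects: $d$ fixed pairs and $N-2d$ single vortices. To obtain the weight of a set of objects, restrict \eqref{e:twolevel} to the partitions whose two-element blocks are exactly the pairs in that set. Then integrate against $\e^{\lambda\psi}\rho$ for each vortex, and divide by $\varpi\varrho(\e^{\lambda(\psi(z)+\psi(z'))})$ for each pair and by $\rho(\e^{\lambda\psi})$ for each single vortex. A single object has weight $1$.

Step 2 of Lemma~\ref{l:cluster} applies to these weights, with sizes counted in objects. Indeed, a pair is a block of size one with normalized total variation at most $C$. It changes the edge bounds by a factor at most $4$, and a set of $k$ objects contains at most $2k$ vortices. Blocks of size two no longer occur, and larger blocks obey \eqref{e:alpha}. Thus \eqref{e:nblocks} holds with $\Delta_N$ in place of $\Ds$. For small $T$, Lemma~\ref{l:polymer} shows that $\Xi^d(0)>0$ and that $\log\Xi^d$ is analytic, with
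\begin{equation}\label{e:logxi}
  |\log\Xi^d(\lambda)|\leq C\tau N.
\end{equation}

Let $(p_d)$ be the probability vector proportional to $A_d\Xi^d(0)$. There is $\vartheta>0$, depending on $D$ but not on $T$, such that
\[
  \frac{A_{d+1}}{A_d}=\frac{(N-2d)(N-2d-1)\varpi}{2(d+1)}\geq2
  \qquad\text{for }d\leq3\vartheta N.
\]
By \eqref{e:logxi}, if $T$ is small enough,
\begin{equation}\label{e:many}
  \sum_{d\leq\vartheta N}p_d\leq N2^{-\vartheta N}\e^{C\tau N}\longrightarrow0.
\end{equation}

\emph{Step 3: the excess variance.} Let $\psi$ be real and bounded, with zero spatial mean for every $\gamma$. Under $M_d$, normalized to mass one, the variable $\sqrt N\eta_N(\psi)$ has first moment zero. Denote its second moment by $\Sigma_d(\psi)$. Cauchy's estimates applied to \eqref{e:mixture} give $|\Sigma_d(\psi)|\leq C\sup|\psi|^2$ and
\begin{equation}\label{e:char}
  \E_{P_N}\e^{\im\sqrt N\eta_N(\psi)}=\sum_dp_d\,\e^{-\frac12\Sigma_d(\psi)}+o(1),
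\end{equation}
uniformly for $\psi$ in bounded sets. By Step 1 and \eqref{e:logxi}, for every fixed $j$,
\[
  \Sigma_d(e_j)=\frac{(N-2d)+4d}N+O(\tau)+o(1),
\]
where the constant in $O(\tau)$ does not depend on $j$. We fix $T$ so small that $\Sigma_d(e_j)\geq1+\vartheta$ for $d\geq\vartheta N$ and large $N$.

Given $L$, choose $j$ with $\lambda_j>\lambda_L$, and set $X=\sqrt N\eta_N(e_j)$. By translation invariance, $e_j$ is orthogonal to $\sum_{k\leq L}\xi_k\gamma e_k$ for the quadratic form $\Sigma_d$. So \eqref{e:char} and \eqref{e:many} give, locally uniformly in $\xi\in\R^L$,
\[
  \bigl|\E_{P_N}\e^{\im X+\im\sum\xi_kY_k}\bigr|
  \leq\e^{-\frac{1+\vartheta}2}\operatorname{Re}\E_{P_N}\e^{\im\sum\xi_kY_k}+o(1).
\]
Average over independent centred Gaussian variables $\xi_k$ with variances $\beta v_k$. With $Q_L=\frac\beta2\sum_{k\leq L}v_kY_k^2$, we obtain
\[
  \bigl|\E_{P_N}\e^{\im X-Q_L}\bigr|\leq\e^{-\frac{1+\vartheta}2}\,\E_{P_N}\e^{-Q_L}+o(1).
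\]
Finally, $\E_{P_N}Y_k^2=\sum_dp_d\Sigma_d(\gamma e_k)\leq C$. Hence $\E_{P_N}\e^{-Q}\geq c_T$ and $\E_{P_N}|\e^{-Q}-\e^{-Q_L}|\leq C\sum_{k>L}v_k$. For $L$ large we conclude that, along the subsequence,
\[
  \limsup\bigl|\E_{\mu_N}\e^{\im X}\bigr|<\e^{-\frac12}\leq\e^{-\frac12\sigma_\infty(e_j)^2}.
\]
Since $X=\tilde\zeta_N(e_j)$, the central limit theorem fails for $\psi=e_j$.\qed

\subsection{Proof of Proposition~\ref{p:negative}}

Let $M=\max(a,b)$ and
\[
  R=\binom N2^{-1}\sum_{i<j}\frac{\gamma_i\gamma_jG_\epsilon(x_i-x_j)}{M^2G_\epsilon(0)}.
\]
Each fraction is at most $1$. The density of $\mu_N$ is proportional to $\e^{\Lambda_NR}$, where $\Lambda_N\asymp N\epsilon^{-s/2}$.

Fix $\vartheta>0$. Place all intensities near one point of $K_\nu$ with modulus $M$, and all positions in a disc of radius $c_\vartheta\sqrt\epsilon$. By \eqref{e:green}, this shows that $\rho^{\otimes N}(R\geq1-\vartheta)\geq(c_\vartheta\epsilon)^N$. Hence
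\[
  \mu_N(R\leq1-2\vartheta)\leq(c_\vartheta\epsilon)^{-N}\e^{-\vartheta\Lambda_N}\longrightarrow0.
\]
So $\E R\to1$. By exchangeability, $|G_\epsilon(x_1-x_2)|/G_\epsilon(0)\to1$ in probability. As $G_\epsilon(0)\to\infty$ and $|G_\epsilon(x)|\leq C|x|^{-s}$, the claim follows.\qed

\end{document}
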